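\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}
\title{\bf Associated primes and cofiniteness through the \v{C}ech complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\fa$ be an ideal of a Noetherian ring $R$. Dibaei and
Yassemi proved that $\Hom_R(R/\fa,\H^s_\fa(M))$ is finite if
$\Ext^i_R(R/\fa,M)$ is finite for $i\le s$ and $\H^i_\fa(M)$ is
$\fa$-cofinite for $i<s$. We give a shorter proof, which consists of
applying $\Ext_R(R/\fa,-)$ to two short exact sequences contained in
the \v{C}ech complex of $M$. The same sequences give the known
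finiteness criterion for $\Ext^t_R(R/\fa,\H^s_\fa(M))$.
\end{abstract}

\vspace{.3in}

\noindent{\bf 1. Introduction}

\vspace{.2in}

Throughout, $\fa$ is an ideal of a commutative Noetherian ring $R$,
$M$ is an arbitrary $R$-module, and ``finite'' means finitely
generated. The local cohomology module $\H^i_\fa(M)$ can have
infinitely many associated primes even for $M=R$, as Singh [{\bf S}]
showed, and by recent work of Ma [{\bf Ma}] this happens over
ramified regular local rings as well. For finite $M$, however, it
cannot happen in the lowest degree where $\H^i_\fa(M)$ fails to be
finite. This is due to Brodmann and Lashgari [{\bf BL}] and to
Khashyarmanesh and Salarian [{\bf KS}].

Following Hartshorne [{\bf Ha}], call a module $X$ $\fa$-cofinite
when $\Supp X\subseteq\V(\fa)$ and all the modules
$\Ext^j_R(R/\fa,X)$ are finite. The main theorem of Dibaei and Yassemi
[{\bf DY1}; Theorem 2.1] strengthens the result just mentioned as
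follows.

\vspace{.1in}

{\it Let $s\ge0$. If $\Ext^i_R(R/\fa,M)$ is finite for all $i\le s$
and $\H^i_\fa(M)$ is $\fa$-cofinite for all $i<s$, then
$\Hom_R(R/\fa,\H^s_\fa(M))$ is finite.}

\vspace{.1in}

Three methods have been used for this theorem and its variants. The
first is an induction in which $M$ is replaced by $M/\Gamma_\fa(M)$
and then by the cokernel of an injective hull, cf.\ [{\bf DY1}],
[{\bf DY2}] and [{\bf AM}]. The second is Grothendieck's spectral
sequence, cf.\ [{\bf DiM}] and [{\bf ATV}]. The third, for finite $M$,
uses filter regular sequences, cf.\ [{\bf AKS}] and [{\bf Kh}].

In section 2 we prove the theorem without these constructions. The
point is that one need not manufacture a new module and compute its
local cohomology. The module $\H^s_\fa(M)$ already lies inside a
cokernel of the \v{C}ech complex of $M$, and $\Ext_R(R/\fa,-)$
vanishes on every term of that complex except $M$. In section 3 we
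apply the same argument to the higher extension modules of
$\H^s_\fa(M)$. The statements in both sections are known. What we
offer is the proof, which we have not found in the literature; its
debts to earlier work are recorded in Remark 2.4. The separate results
of [{\bf DY1}; section 3] on artinianness are not considered here.

The proof uses one textbook fact about local cohomology
[{\bf BS}; Theorem 5.1.20]. If $\fa=(x_1,\dots,x_n)$, then for every
$R$-module $M$ and every $i$, the module $\H^i_\fa(M)$ is the $i$th
cohomology of the \v{C}ech complex
$$C:\quad 0\lo M\lo\bigoplus_k M_{x_k}\lo\bigoplus_{k<l}M_{x_kx_l}
\lo\cdots\lo M_{x_1\cdots x_n}\lo0,$$
in which $C^0=M$.

\vspace{.3in}

\noindent{\bf 2. Finiteness of associated primes}

\vspace{.2in}

The question goes back to Grothendieck [{\bf G}; Expos\'e XIII, 1.1],
who expected $\Hom_R(R/\fa,\H^s_\fa(M))$ to be finite whenever $M$ is.
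Hartshorne's counterexample [{\bf Ha}] shows that some further
hypothesis is needed. We list only the finiteness assumptions that the
proof uses, as in [{\bf AM}; Proposition 2.1] and
[{\bf ATV}; Corollary 2.4]. They follow at once from those of Dibaei
and Yassemi, so their theorem is included.

\vspace{.1in}

\noindent{\bf Theorem 2.1} Let $s\ge0$. Suppose that
$\Ext^s_R(R/\fa,M)$ is finite and that
$\Ext^{s+1-i}_R(R/\fa,\H^i_\fa(M))$ is finite for $0\le i<s$. Then
$\Hom_R(R/\fa,\H^s_\fa(M))$ is finite.

\vspace{.1in}

\noindent{\it Proof.} Write $T^j=\Ext^j_R(R/\fa,-)$. Let
$B^i\subseteq C^i$ be the coboundaries of the \v{C}ech complex and put
$Q^i=C^i/B^i$. Then $Q^0=M$, and for $i\ge0$ we have exact sequences
\begin{gather}
0\lo\H^i_\fa(M)\lo Q^i\lo B^{i+1}\lo0,\\
0\lo B^{i+1}\lo C^{i+1}\lo Q^{i+1}\lo0.
\end{gather}
For $x\in\fa$, multiplication by $x$ on $T^j(M_x)$ is both zero and
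bijective, so $T^j(M_x)=0$. As $C^{i+1}$ is a finite direct sum of
such modules $M_x$, sequence (2) gives
$T^j(B^{i+1})\cong T^{j-1}(Q^{i+1})$. Hence (1) gives, for
$0\le i<s$, an exact sequence
$$T^{s-i}(Q^i)\lo T^{s-i-1}(Q^{i+1})\lo T^{s+1-i}(\H^i_\fa(M)).$$
The right-hand term is finite, so the middle term is finite if the
left-hand one is. Starting from $T^s(Q^0)=\Ext^s_R(R/\fa,M)$, we find
that $T^{s-1}(Q^1),\dots,T^0(Q^s)$ are finite. By (1),
$\Hom_R(R/\fa,\H^s_\fa(M))$ is a submodule of
$T^0(Q^s)$.\hfill$\square$

\vspace{.2in}

The case $s=1$ is [{\bf DY1}; Proposition 2.2], which was proved there
by a separate argument with the ideal transform. The consequences for
associated primes, found in [{\bf DiM}] and [{\bf BL}] respectively,
follow in the usual way.

\vspace{.1in}

\noindent{\bf Corollary 2.2} If $\Ext^s_R(R/\fa,M)$ is finite and
$\H^i_\fa(M)$ is $\fa$-cofinite for all $i<s$, then
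$\Ass_R\H^s_\fa(M)$ is a finite set.

\vspace{.1in}

\noindent{\it Proof.} Suppose that a prime $\fp$ is the annihilator of
$h\in\H^s_\fa(M)$. A power of $\fa$ kills $h$, so $\fa\subseteq\fp$
and $\fa h=0$. Thus $\fp$ is associated to
$\Hom_R(R/\fa,\H^s_\fa(M))$, which is finite by Theorem
2.1.\hfill$\square$

\vspace{.2in}

\noindent{\bf Corollary 2.3} If $M$ and the modules $\H^i_\fa(M)$,
$i<s$, are finite, then $\Ass_R\H^s_\fa(M)$ is a finite set.

\vspace{.1in}

\noindent{\it Proof.} The modules $\Ext^j_R(R/\fa,X)$ are finite
whenever $X$ is, so Corollary 2.2 applies.\hfill$\square$

\vspace{.2in}

\noindent{\bf Remark 2.4} The closest earlier proof is that of
[{\bf DY1}], and the shifting of degrees in $\Ext$ is taken from it.
Each inductive step there has four parts:
\begin{itemize}
\item[(a)] pass to $M/\Gamma_\fa(M)$, using that torsion modules have
no higher local cohomology;
\item[(b)] form an injective hull $E$ of this module and show that
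$\Gamma_\fa(E)=0$;
\item[(c)] compute the local cohomology of the cokernel by a long
exact sequence, so that the cofiniteness hypothesis carries over;
\item[(d)] apply $\Ext_R(R/\fa,-)$ to two short exact sequences.
\end{itemize}
Above, only (d) is left, together with the one-line vanishing of
$T^j(M_x)$. We never take local cohomology of any module other than
$M$. In exchange we use the \v{C}ech description of $\H^i_\fa(M)$,
which says nothing about finiteness and is often taken as the
definition.

The vanishing of $\Ext_R(R/\fa,-)$ on localizations is a standard
device, also used with filter regular sequences, cf.\ [{\bf AKS}] and
[{\bf Kh}]. Cutting a complex into short exact sequences is familiar
from the acyclicity lemma of Peskine and Szpiro [{\bf PS}]. The
\v{C}ech complex is used for a related problem in [{\bf J}], through
the spectral sequences of a double complex.

\vspace{.3in}

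\noindent{\bf 3. Cofiniteness}

\vspace{.2in}

Keep the notation of the proof of Theorem 2.1 and set $T^j=0$ for
$j<0$. The isomorphism $T^j(B^{i+1})\cong T^{j-1}(Q^{i+1})$ then holds
for every integer $j$, and the long exact sequence of (1) reads
\begin{equation}
T^{j-2}(Q^{i+1})\to T^j(\H^i_\fa(M))\to T^j(Q^i)\to
T^{j-1}(Q^{i+1})\to T^{j+1}(\H^i_\fa(M)).
\end{equation}
This also replaces the spectral sequence in the following result, the
case of [{\bf ATV}; Theorem 2.3] that concerns finiteness of
$\Ext_R(R/\fa,-)$. It is not needed for section 2.

\vspace{.1in}

\noindent{\bf Theorem 3.1} Let $s,t\ge0$, and suppose that the
following modules are finite:
\begin{itemize}
\item[(i)] $\Ext^{s+t}_R(R/\fa,M)$;
\item[(ii)] $\Ext^{s+t+1-i}_R(R/\fa,\H^i_\fa(M))$ for $0\le i<s$;
\item[(iii)] $\Ext^{s+t-1-i}_R(R/\fa,\H^i_\fa(M))$ for $s<i<s+t$.
\end{itemize}
Then $\Ext^t_R(R/\fa,\H^s_\fa(M))$ is finite.

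\vspace{.1in}

\noindent{\it Proof.} By (3) with $i=s$ and $j=t$, it suffices to show
that $T^t(Q^s)$ and $T^{t-2}(Q^{s+1})$ are finite.

The module $T^{s+t-i}(Q^i)$ is finite for $i=0$ by (i). By (ii) and
the last three terms of (3), its finiteness passes from $i$ to $i+1$
as long as $i<s$. Thus $T^t(Q^s)$ is finite.

The module $T^{s+t-1-i}(Q^i)$ is zero for $i\ge s+t$. By (iii) and the
middle three terms of (3), its finiteness passes from $i+1$ to $i$ for
$s<i<s+t$. Thus $T^{t-2}(Q^{s+1})$ is finite.\hfill$\square$

\vspace{.2in}

For $t=1$ condition (iii) is empty, and we recover
[{\bf DY2}; Theorem A]. Letting $t$ run over all non-negative integers
gives the following criterion, cf.\ [{\bf MV}; Proposition 2.5] and
[{\bf Me}; Proposition 3.11].

\vspace{.1in}

\noindent{\bf Corollary 3.2} If $\Ext^j_R(R/\fa,M)$ is finite for all
$j$ and $\H^i_\fa(M)$ is $\fa$-cofinite for all $i\ne s$, then
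$\H^s_\fa(M)$ is $\fa$-cofinite.

\vspace{.2in}

\noindent{\bf Remark 3.3} The proofs of Theorems 2.1 and 3.1 use only
that finite modules are closed under submodules, quotients and
extensions. They therefore apply unchanged to any Serre class, the
setting of [{\bf AT}], [{\bf AM}] and [{\bf ATV}].

\vspace{.3in}

\begin{center}
\large {\bf References}
\end{center}

\begin{verse}

[AKS] J. Asadollahi; K. Khashyarmanesh; Sh. Salarian, {\em A
generalization of the cofiniteness problem in local cohomology
modules}, J. Aust. Math. Soc. {\bf 75} (2003), 313--324.

[AM] M. Aghapournahr; L. Melkersson, {\em Local cohomology: associated
primes, artinianness and asymptotic behaviour}, arXiv:0807.2967.

[AT] M. Asgharzadeh; M. Tousi, {\em A unified approach to local
cohomology modules using Serre classes}, arXiv:0712.3875.

[ATV] M. Aghapournahr; A. J. Taherizadeh; A. Vahidi, {\em Extension
functors of local cohomology modules}, arXiv:0903.2093.

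[BL] M. P. Brodmann; A. Lashgari Faghani, {\em A finiteness result for
associated primes of local cohomology modules}, Proc. Amer. Math. Soc.
{\bf 128} (2000), 2851--2853.

[BS] M. P. Brodmann; R. Y. Sharp, {\em Local cohomology: an algebraic
introduction with geometric applications}, second edition, Cambridge
University Press, 2013.

[DiM] K. Divaani-Aazar; A. Mafi, {\em Associated primes of local
cohomology modules}, Proc. Amer. Math. Soc. {\bf 133} (2005),
655--660.

[DY1] M. T. Dibaei; S. Yassemi, {\em Associated primes and
cofiniteness of local cohomology modules}, Manuscripta Math.
{\bf 117} (2005), 199--205.

[DY2] M. T. Dibaei; S. Yassemi, {\em Finiteness of extension functors
of local cohomology modules}, arXiv:math/0509340.

[G] A. Grothendieck, {\em Cohomologie locale des faisceaux coh\'erents
et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, Amsterdam, 1968.

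[Ha] R. Hartshorne, {\em Affine duality and cofiniteness}, Invent.
Math. {\bf 9} (1970), 145--164.

[J] M. Jahangiri, {\em Koszul cohomology of \v{C}ech cohomology
modules}, arXiv:2608.20171.

[Kh] K. Khashyarmanesh, {\em On the finiteness properties of extension
and torsion functors of local cohomology modules}, Proc. Amer. Math.
Soc. {\bf 135} (2007), 1319--1327.

[KS] K. Khashyarmanesh; Sh. Salarian, {\em On the associated primes of
local cohomology modules}, Comm. Algebra {\bf 27} (1999), 6191--6198.

[Ma] L. Ma, {\em Infinitely many associated primes of local cohomology
modules of ramified regular local rings}, arXiv:2604.10964.

[Me] L. Melkersson, {\em Modules cofinite with respect to an ideal},
J. Algebra {\bf 285} (2005), 649--668.

[MV] T. Marley; J. C. Vassilev, {\em Cofiniteness and associated
primes of local cohomology modules}, J. Algebra {\bf 256} (2002),
180--193.

[PS] C. Peskine; L. Szpiro, {\em Dimension projective finie et
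cohomologie locale}, Publ. Math. IH\'ES {\bf 42} (1973), 47--119.

[S] A. K. Singh, {\em $p$-torsion elements in local cohomology
modules}, Math. Res. Lett. {\bf 7} (2000), 165--176.

\end{verse}

\end{document}
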